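# Navigability of the random on-line $k$-nearest-neighbour graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random points arrive one at a time in $\mathbb R^d$, and each is joined to its $k$ nearest predecessors. We prove that this growth rule produces a navigable network of bounded mean degree. For every $d\ge2$ and every large constant $k$, greedy search through $n$ points per unit volume finds the vertex nearest to a query in order $\log n$ steps, with probability close to one uniformly in $n$. In high dimensions we locate the threshold for this behaviour at $k=2^{d/2+o(d)}$. Below the threshold, logarithmic search from a typical vertex is impossible. In the limiting infinite graph, the search converges to the query almost surely above the threshold, and with polynomially small probability below it.

*Key words and phrases:* On-line nearest-neighbour graph; spatial network evolution; navigable small world; greedy routing; phase transition.

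*AMS Subject Classification:* Primary: 60D05; Secondary: 05C80, 68P10, 90B15.

## 1 Introduction

The on-line nearest-neighbour graph (ONG) joins each point of a random sequence to its nearest predecessor. It was introduced in [1] as a model of a growing spatial network, and Penrose and Wade [14] began the detailed limit theory of its total length. Much of that theory is now in place: see Penrose [13], Wade [17], and Trauthwein [16], who proved the conjectured central limit theorem for Poisson input. Lichev and Mitsche [7] studied the degrees and graph distances.

These results describe the size and shape of the network. Here we ask whether it can be *navigated*, that is, whether short paths can be found using only local information. Kleinberg [5] showed that this is possible on a lattice with random long edges added at density proportional to $(\text{distance})^{-d}$. With bounded degrees, greedy routing then takes order $\log^2n$ steps [5, 11]. In his model the exponent is imposed from outside, and the lattice ensures that the route never gets stuck. One would like a growth rule that creates a navigable network unaided.

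Malkov and Ponomarenko [8] proposed, on the basis of simulations and heuristics, that joining each new point to its $k$ nearest predecessors is such a rule; a related model on the circle appears in [12]. This graph is the idealized form of the navigable small world (NSW) search structure [9], whose hierarchical version HNSW [10] is a standard method for similarity search. To our knowledge, its navigability has not been proved for any fixed $k$.

We prove it for all large $k$ in every dimension $d\ge2$, and we find the exponential order of the threshold value of $k$ as $d\to\infty$. The difficulty is that, for fixed $k$, the search has a fixed positive chance of going wrong at each of about $\log n$ length scales. It then lands on a recent vertex, whose edges are all short. Success depends on whether greedy steps tend to lead back to older vertices, and this tendency changes sign at the threshold.

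The closest rigorous results concern other graphs. Karger and Ruhl [4] built a search structure from a random ordering of the points, with logarithmically many pointers per scale. Bringmann et al. [2] analysed greedy routing in static scale-free geometric graphs, using a rule that takes account of vertex weights. Prokhorenkova and Shekhovtsov [15] studied static near-neighbour graphs in growing dimension, with or without added long edges. They showed that degree $(\sqrt2+\varepsilon)^d$ suffices there for greedy search to find the nearest point. Our constant agrees with theirs, and Section 5.2 uses the same geometry, but our threshold arises from a different mechanism, namely the drift of the arrival times. Indyk and Xu [3] showed that HNSW can be slow on worst-case data.

## 2 Definitions and main results

### 2.1 The graph and the search

Write $B(x,r)$ for the open Euclidean ball, $v_d$ for the volume of $B(0,1)$, and $|S|$ for the Lebesgue measure of a set $S$. Let $\eta$ be a unit-intensity Poisson process on $\mathbb R^d\times(0,\infty)$. A point $u=(x,t)$ has position $x$ and arrival time $t$. We add to $\eta$ a *source* $u_*=(x_*,t_*)$ with $|x_*|=1$.

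Let $G_\infty$ be the undirected graph in which each point is joined to the $k$ nearest points that arrived before it. Thus $(x,t)$ and $(x',t')$, with $t'<t$, are adjacent exactly when their *deciding cylinder*
$$B(x,|x-x'|)\times(0,t)$$
contains fewer than $k$ points. Let $G_n$ be the subgraph induced by the points with $t\le n$. It has $n$ vertices per unit volume and mean degree $2k$. For $k=1$ it is the ONG.

The *query* is the origin. *Greedy search* starts at $u_*$ and repeatedly moves to the neighbour nearest to the origin, called the *successor*. It stops when no neighbour is strictly nearer than the current vertex. In $G_n$, let $S_n$ be the number of steps, and say that the search *succeeds* if it stops at the vertex nearest to the origin.

### 2.2 Main results

**Theorem 2.1.** *Let $d\ge2$. There exists $c>0$ such that the following hold for every sufficiently large $k$.*

*(i) There exists $C=C(d,k)$ such that, for all large $n$ and all $t_*\in(0,n]$,*
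$$P[\text{the search in }G_n\text{ succeeds}]\ge1-k^{-c},\qquad C^{-1}\log n\le E[S_n]\le C\log n .$$

*(ii) For every $t_*>0$, the search in $G_\infty$ converges to the origin almost surely.*

**Theorem 2.2.** *Fix $M>1$ with $M\ne\sqrt2$, and let $k=\lceil M^d\rceil$. The following hold for every sufficiently large $d$.*

*(i) If $M>\sqrt2$, both conclusions of Theorem 2.1 hold, with $c=c(M)>0$.*

*(ii) If $M<\sqrt2$, there exist positive constants $c,C$, depending on $d$ and $k$, such that for all $t_*>0$,*
$$P[\text{the search in }G_\infty\text{ converges to the origin}]\le C\,t_*^{-(1-M^2/2)} .$$
*Moreover, uniformly in $t_*\in[n^{3/4},n]$, with probability tending to one as $n\to\infty$ the search in $G_n$ does not leave $B(x_*,1/2)$ within $c(\log n)^2/\log\log n$ steps.*

**Remarks.** (a) Theorem 2.1 covers both search from an old entry point, as in NSW, and routing from a typical vertex, for which $t_*$ is of order $n$. The search never uses the arrival times.

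(b) Here is the origin of the constant $\sqrt2$. In high dimensions, a step taken far from the query multiplies the arrival time by a factor $\sigma$ whose density is approximately proportional to $\min(1,\sigma^{-M^2})$. The mean of $\log\sigma$ has the sign of $(M^2-1)^{-2}-1$. So the search drifts towards old vertices, which have long edges, exactly when $M^2>2$.

(c) We use the exact $k$ nearest predecessors, whereas NSW implementations find them approximately. Below the threshold we expect the search in $G_n$ to fail with high probability. We prove only the stated lower bound on its running time.

The paper is organized as follows. Section 3 contains local estimates, and Section 4 proves the main estimate, Proposition 4.1. The positive results are deduced in Section 5 and the negative ones in Section 6. One technical lemma is proved in the Appendix. We use throughout the multivariate Mecke formula [6, Theorem 4.4]: the expectation of a sum over distinct points of $\eta$ is the Lebesgue integral of the expectation with those points added.

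## 3 Preparatory results

### 3.1 Notation

We treat two cases together. In **case (F)**, $d\ge2$ is fixed and $k$ is large. In **case (H)**, $M$ is fixed, $k=\lceil M^d\rceil$ and $d$ is large. We allow $n=\infty$.

Unless stated otherwise, the constants $c,C$ depend only on $d$ in case (F), and only on $M$ in case (H). The letter $Q\ge1$ denotes a quantity at most $\exp(C(\log k)^C)$. All three may change from line to line. Set
$$\begin{array}{lllll}
\text{(F)}&\delta=k^{-4/(2d+5)},&h_0=1-2\delta,&\theta=(\log k)^2,&\varepsilon=1/2;\\[2pt]
\text{(H)}&\delta=1/d,&h_0=h-\zeta,&\theta=M^2/2-1,&h=(1-M^{-2})^{1/2}.
\end{array}$$
In case (H), $\varepsilon$ and $\zeta$ are small constants chosen in Section 4.3. Note that $d^d$ and $Q^{|\theta|d}$ are again of the form $Q$. Fix an integer constant $\kappa\ge3$ with $2^\kappa h_0\ge4$.

The natural edge length at time $t$ is $R(t):=(k/(v_dt))^{1/d}$. Put $R^\pm(t):=(1\pm\delta)^{1/d}R(t)$, so that $B(y,R^\pm(s))\times(0,s)$ has volume $(1\pm\delta)k$. For a unit vector $e$, define the cap
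$$\Gamma(y,s,e):=\{y'\in B(y,R^-(s)):(y'-y)\cdot e>(h_0+3/k)R(s)\}\times(0,s).$$
In case (F) its volume has order $k\delta^{(d+1)/2}=k^{3/(2d+5)}$. In case (H) its volume is $(M\sqrt{1-h_0^2})^{d+o(d)}$, and $M\sqrt{1-h_0^2}>1$. We can therefore fix $\beta=k^c$ such that
$$|\Gamma|\ge8\beta^2,\qquad \delta\sqrt k\ge6\beta. \tag{3.1}$$
Every quantity $Q$ is $e^{o(\beta)}$.

If $|x|\ge kR$, $|y-x|\le2R$ and $a=-(y-x)\cdot x/|x|$, then Pythagoras' theorem gives
$$|x|-a\le|y|\le|x|-a+3R/k. \tag{3.2}$$

### 3.2 Good cells

Below, the vertex set consists of $\eta$ and at most two added points. Define $\tau_j$ by $R(\tau_j)=2^{-j}$. A time $t$ has *level* $j$ if $\tau_j\le t<\tau_{j+1}$.

For each $j\in\mathbb Z$ with $\tau_j\le n$, partition $\mathbb R^d$ into cubes of diameter $2^{-j}$, called *cells of level* $j$. Let $D_j(x)$ be the one containing $x$. The cell of a vertex $(x,t)$ is $D_j(x)$, where $j$ is the level of $t$.

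A cell of level $j$ and centre $z$ has *zone* $B(z,6\cdot2^{-j})\times(0,\tau_{j+\kappa})$. The cell is *good* if the following hold for all $y\in B(z,3\cdot2^{-j})$, all $s\in[\tau_j,\tau_{j+\kappa}]$ and all unit vectors $e$:

- $B(y,R^-(s))\times(0,s)$ contains fewer than $k$ points;
- $B(y,R^+(s))\times(0,s)$ contains at least $k$ points;
- $\Gamma(y,s,e)$ contains a point.

Otherwise the cell is *bad*.

**Lemma 3.1.** *Let $u=(x,t)$ be a vertex, let $D_j(x)$ be good, and let $s\in[\tau_j,\tau_{j+\kappa}]$.*

*(i) Another vertex $(x',t')$ is adjacent to $u$ if $\max(t,t')\le s$ and $|x-x'|\le R^-(s)$. It is not adjacent to $u$ if $\max(t,t')\ge s$ and $|x-x'|\ge R^+(s)$.*

*(ii) If $t\le s\le\min(n,\tau_{j+1})$ and $|x|\ge kR(s)$, then $u$ has a successor $(x',t')$ in $G_n$, and*
$$|x'|\le|x|-h_0R(s),\qquad t'<\tau_{j+\kappa}.$$

**Proof.** In the first situation of (i), the deciding cylinder lies in $B(y,R^-(s))\times(0,s)$ for $y=x$ or $y=x'$. In the second, it contains $B(y,R^+(s))\times(0,s)$ for some $y$ within distance $R^+(s)$ of $x$.

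For (ii), a point of $\Gamma(x,s,-x/|x|)$ is adjacent to $u$ by (i). By (3.2) it is closer to the origin by at least $h_0R(s)$. Any neighbour doing as well is at distance at least $h_02^{-j-1}\ge R^+(\tau_{j+\kappa})$ from $x$, so by (i) it arrives before $\tau_{j+\kappa}$. There are finitely many such neighbours, so a best one exists. $\square$

Two cells are *linked* if their levels differ by at most $\kappa$ and their centres are within $12\cdot2^{-j}$, where $j$ is the smaller level. Each cell is linked to at most $Q$ others, and $D_j(x)$ is linked to $D_{j+1}(x)$.

**Lemma 3.2.** *Each cell can be given a finite family of test sets, contained in its zone, with the following properties. Call the cell* deviant *for a point set if the number of points in some test set $S$ differs from $|S|$ by at least $\beta|S|^{1/2}$.*

*(i) A bad cell is deviant, and remains so after deleting up to $\beta$ points from its zone.*

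*(ii) Any $N$ pairwise unlinked cells are all deviant for $\eta$ with probability at most $\exp(-N\beta^{3/2})$.*

The proof is in the Appendix.

### 3.3 Clusters

A *cluster* is a connected component of bad cells under linking. In each cluster choose, by a fixed rule, a *net*, meaning a maximal set of pairwise unlinked cells.

The net, together with any one cell of the cluster, is connected under the relation of being joined by at most three links. This relation has degree at most $Q$. By the usual count of connected sets, there are at most $Q^N$ possible nets of size $N$ for a cluster containing a given cell. The same count and Lemma 3.2 show that all clusters are almost surely finite.

If the net has size $N$, any two cells of the cluster are joined by at most $3N$ links. Cells of different clusters are unlinked. Finiteness of clusters and Lemma 3.1(ii) also show that in $G_\infty$ every vertex has a successor.

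## 4 The skeleton of the search

### 4.1 Notation and results

Call $(x,t)$ *remote* if $|x|\ge kR(t)$. Let $u_0=(x_0,t_0)$ be an added point, possibly $u_*$, with $0<|x_0|\le1$ and $t_0\le n$. Let $u_m=(x_m,t_m)$ be the search in $G_n$ started from $u_0$. Define
$$\tilde t_0:=\min\{n,\max(t_0,R^{-1}(|x_0|/k))\}. \tag{4.1}$$
In this section, $\tilde t_0$ replaces $t_0$ in determining the cell of $u_0$, and in all weights and bounds for moves from $u_0$.

If the search stops at $u_{m-1}$ with $|x_{m-1}|\ge kR(n)$, we append a *fictitious* point $u_m=(x_{m-1},n)$. By Lemma 3.1(ii), the cell of $u_{m-1}$ is then bad.

An index $m\ge1$ is *admissible* if $u_m$ is defined and $u_1,\dots,u_{m-1}$ are remote. For such $m$ we divide the path $u_0,\dots,u_m$ into *moves*, which form its *skeleton*. Having reached $u_i$ with $i<m$, we proceed as follows.

- If the cell of $u_i$ is bad, let $l<m$ be the last index whose cell lies in the same cluster. We *jump* to $u_{l+1}$. The *size* $N$ of the jump is the size of the cluster's net.
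- If $i=0$ and the cell is good, we jump to $u_1$, with size $N=0$.
- Otherwise we make a *regular move*, with size $N=0$. In case (H) this is a single step. In case (F) it is a run of steps, defined in Section 4.2.

The jumps of one skeleton use distinct clusters.

Every jump, from $(x,t)$ to $(x',t')$ say, satisfies
$$|x'-x|\le Q^{N+1}R(t),\qquad t'\le Q^{N+1}t. \tag{4.2}$$
To see this for $N\geq1$, note that the cells of the cluster have levels within $CN$ of that of $t$, and lie within distance $2^{CN}R(t)$ of $x$. Consider the maximal sequence of consecutive bad cells $D_j(x_l)$ containing the cell of $u_l$. It lies in the cluster.

The good cell preceding this sequence bounds $|x_{l+1}-x_l|$, by Lemma 3.1(i). The good cell following it bounds $t_{l+1}$, by Lemma 3.1(ii). If there is no following cell, the sequence reaches the level of $n$, and we use $t_{l+1}\le n$. For $N=0$, the cell of $u_0$ plays both roles. If $l=0$ and $\tilde t_0>t_0$, we bound the distance instead by $2|x_0|\le2kR(\tilde t_0)$. If $\tilde t_0=n$, the bound on $t'$ is trivial.

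Give a move of size $N$ the weight
$$w:=(1+\varepsilon)(t'/t)^\theta e^{\beta N},$$
and let $W_m$ be the product of the weights in the skeleton of $u_0,\dots,u_m$.

**Proposition 4.1.** *Suppose that we are in case (F), or in case (H) with $M>\sqrt2$, or in case (H) with $M<\sqrt2$ and $n=\infty$. Then*
$$E\sum_{m\text{ admissible}}W_m\le Q .$$

For each regular move we shall *record* some of its vertices, always including its endpoint. We shall also specify a set $A$ that contains no point of $\eta$. The *mass* of a class of moves is the Lebesgue integral of $w\,e^{-(1-\varepsilon)|A|}$ over the possible recorded points. For sequences of moves we integrate the product.

**Lemma 4.1.** *Under the hypotheses of Proposition 4.1, the sequences of consecutive regular moves from a given vertex have total mass at most $Q$. The sets $A$ of one skeleton are disjoint. Each regular move satisfies (4.2) with $N=0$, and has $|x'-x|\le C\sqrt k\,R(t)$.*

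We prove this in the next two subsections. By Lemma 3.1 and (3.2), a step from a remote vertex $(x,t)$ with a good cell satisfies
$$|x'-x|\le R^+(\max(t,t')),\qquad -(x'-x)\cdot x/|x|\ \ge\ |x|-|x'|\ \ge\ h_0R(t). \tag{4.3}$$

### 4.2 Regular moves in fixed dimension

In case (F) we take $A=\emptyset$. By (4.3), the successor lies in a spherical cap of height at most $C\delta R(t)$, and $t'\le(1+C\delta)t$. The integral of $(t'/t)^{1/\delta}$ over this set is at most
$$Ck\delta^{(d+3)/2}\le k^{-c}. \tag{4.4}$$
Put $b=\lceil1/\delta\rceil\le\sqrt k$. A run from $u_i$ ends at the first $l>i$ for which one of the following holds, and its type is the first that applies:

- (a) $t_l\le t_i/2$;
- (b) $l=i+b$;
- (c) $l=m$, or the cell of $u_l$ is bad.

All times in a run are at most $(1+C\delta)^bt_i\le Ct_i$, and all but the last exceed $t_i/2$. Hence its displacement is at most $CbR(t_i)$.

For types (a) and (c) we record only the endpoint. Their masses are at most $2k(Cb)^d2^{-\theta}\le1/4$ and $Q$, respectively.

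For type (b) we record every vertex. Here $1/2<t_l/t_i\le C$, so $(t_l/t_i)^\theta\le C^\theta(2t_l/t_i)^{1/\delta}$. By (4.4), the mass is at most $2C^\theta2^bk^{-cb}\le1/4$.

In a sequence of consecutive runs, only the last can have type (c). Summing a geometric series proves Lemma 4.1 in case (F). $\square$

### 4.3 Regular moves in high dimensions

In case (H), consider a step from $(x,t)$ to $(x',t')$, and choose units so that $R(t)=1$. For a point $(y,s)$, write
$$a=-(y-x)\cdot x/|x|,\qquad \sigma=s/t,\qquad \sigma_+=\max(\sigma,1).$$
Let
$$V^\pm:=\{(y,s):s\le n,\ |y-x|\le R^\pm(\max(s,t))\}.$$
By (4.3), the successor lies in $V^+$ and has $a\ge h_0$. For a large constant $K$, put
$$A:=\{(y,s)\in V^-:\ 1/K\le\sigma\le K,\ \ |x'|-2\zeta\le|y|<|x'|\}.$$
Since $K\le2^d$, Lemma 3.1(i) shows that any point of $A$ would be a better neighbour than the successor. So $A$ contains no point.

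Suppose that steps $i<j$ are both regular moves. If the time ranges of their sets $A$ overlap, then $t_j\le K^2t_i$, and so $R(t_j)\ge R(t_i)/2$ for large $d$. Then $|x_{j+1}|\le|x_{i+1}|-h_0R(t_i)/2$. The two sets are therefore disjoint, provided that $4\zeta\le h_0$.

It remains to show that a single step has mass at most a constant $\gamma<1$. In the coordinates $(a,\sigma)$, with $|a|<1$ and $0<\sigma\le T:=n/t$, Lebesgue measure on $V^\pm$ has density $\phi(a)g_\pm(a,\sigma)$, where
$$\phi(a)=\frac{kv_{d-1}}{v_d}(1-a^2)^{(d-1)/2},\qquad g_\pm(a,\sigma)=\left(\frac{((1\pm\delta)/\sigma_+)^{2/d}-a^2}{1-a^2}\right)_+^{(d-1)/2}.$$
Concavity of $r\mapsto\log(e^r-a^2)$ gives
$$g_+(a,\sigma)\le\big((1+\delta)/\sigma_+\big)^{(1-1/d)/(1-a^2)}. \tag{4.5}$$
Put $\Phi(a)=\int_a^1\phi$. As $d\to\infty$, uniformly for $a$ near $h$ and $\sigma\le K$,
$$g_-(a,\sigma)\to\sigma_+^{-1/(1-a^2)},\qquad\phi(a)^{1/d}\to M\sqrt{1-a^2},\qquad\int_{a+3/k}^{a+\zeta}\phi\sim\Phi(a). \tag{4.6}$$
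The last relation holds because $-\phi'/\phi$ has order $d$ near $h$.

Recall that $1/(1-h^2)=M^2$, and define
$$I_0=\int_0^T\sigma_+^{-M^2}\,d\sigma,\qquad I_1=\int_0^T\sigma^\theta\sigma_+^{-M^2}\,d\sigma .$$
If $T=\infty$, then $I_0=M^2/(M^2-1)$ and $I_1=4/M^2$. If $\theta>0$, truncating at $T<\infty$ can only decrease $I_1/I_0$. So, under our hypotheses,
$$\frac{I_1}{I_0}\le\frac{4(M^2-1)}{M^4}=1-\frac{(M^2-2)^2}{M^4}<1 .$$
Choose $\varepsilon>0$ so that
$$\gamma_0:=\frac{(1+\varepsilon)^2}{(1-\varepsilon)^2}\cdot\frac{4(M^2-1)}{M^4}<1.$$

Suppose that the successor has coordinate $a\in[h-\zeta,h+\zeta]$. By (3.2), $A$ contains the points of $V^-$ with $1/K\le\sigma\le K$ whose first coordinate lies in $(a+3/k,a+\zeta]$. Choose $\zeta$ small, then $K$ large, and then $d$ large. By (4.5) and (4.6), uniformly in $T\ge1$,
$$|A|\ge(1-\varepsilon)I_0\Phi(a),\qquad\int_0^T\sigma^\theta g_+(a,\sigma)\,d\sigma\le(1+\varepsilon)I_1 .$$
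These successors therefore contribute mass at most
$$(1+\varepsilon)^2I_1\int\phi(a)\exp\{-(1-\varepsilon)^2I_0\Phi(a)\}\,da\le\gamma_0 .$$

The density on $V^+$ is nonincreasing in $a>0$ and vanishes for $a>2$. So successors with $a>h+\zeta$ contribute at most $C\phi(h+\zeta)$, which tends to zero by (4.6). Summing a geometric series proves Lemma 4.1 in case (H). $\square$

### 4.4 Proof of Proposition 4.1

Describe a skeleton by the types of its moves, the nets of its jumps, and its recorded vertices. For a jump we record only the endpoint. Different indices $m$ give different descriptions. Apart from a possible fictitious endpoint, the recorded vertices are distinct points of $\eta$.

We first check that at most $C$ recorded vertices lie in the zone of any net cell $D$ of the skeleton. Let $D$ have level $j$. Let $(x,t)$ be a recorded vertex in its zone, other than $u_m$, and let $i<j+\kappa$ be the level of $t$. Consider the cells $D_l(x)$ for $i\le l\le\max(i,j)$.

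If they are all bad, then the cell of $(x,t)$ lies in the cluster of $D$. At most one such vertex is recorded, namely the start of the jump through that cluster. If one of them is good, then by Lemma 3.1(ii) the step from $(x,t)$ reduces $|x|$ by at least $h_02^{-j-\kappa}$. This can happen only $C$ times within the zone.

By Lemma 3.2(i), every net cell therefore remains deviant after we delete the recorded vertices and the added points.

Now apply the Mecke formula to the recorded vertices. For a fixed description, the remaining Poisson process must avoid the disjoint sets $A$, and must make all the net cells deviant. The net cells are pairwise unlinked. Using $P[E\cap F]\le P[E]^{1-\varepsilon}P[F]^\varepsilon$ and Lemma 3.2(ii), this has probability at most
$$\prod_{\text{regular moves}}e^{-(1-\varepsilon)|A|}\ \prod_{\text{jumps}}e^{-\varepsilon\beta^{3/2}N}.$$
The bound is a product over moves, so we can integrate the moves one at a time, starting with the last.

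Since $\theta>-1$ and $v_dR(t)^dt=k$, the integral of $(t'/t)^\theta$ over the region (4.2) is at most $Q^{N+1}$. A fictitious endpoint is not integrated. It occurs only when $\theta>0$, and then $(t'/t)^\theta\le Q^{N+1}$ directly.

There are at most $Q^N$ choices of net. Hence a jump other than the first contributes at most
$$\sum_{N\ge1}Q^{N+1}e^{\beta N-\varepsilon\beta^{3/2}N}\le e^{-\beta},$$
and the first jump contributes at most $Q$. By Lemma 4.1, each intervening sequence of regular moves contributes at most $Q$. The total is at most $Q^2\sum_{r\ge0}(Qe^{-\beta})^r$, which is of the form $Q$. $\square$

## 5 Proof of Theorems 2.1 and 2.2(i)

In this section $\theta>0$. In case (H) we have $h>1/\sqrt2$, so in both cases we may assume that $h_0>1/2$.

### 5.1 Excursions from the core

Let $\rho(x):=\min(|x|,|x-x_*|)$. The *core* consists of the points $(x,t)$ with
$$|x|\le1,\qquad t\le n,\qquad \rho(x)\le kR(t).$$
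It contains the source, and every visited vertex outside it is remote.

For a core point, the time $\tilde t$ given by (4.1) satisfies $\max(t,1)\le\tilde t\le n$ and $\rho(x)\le kR(\tilde t)$. So the core points with $\tilde t\in[s,2s]$ form a set of measure at most $4k^{d+1}$. Summing over dyadic $s$ gives, for large finite $n$,
$$E[\#\text{core vertices}]\le Q\log n,\qquad E\sum_{\text{core vertices}}(\tilde t/n)^\theta\le Q. \tag{5.1}$$

Start the search at a core point $u_0$, and suppose that $u_1,\dots,u_m$ are vertices outside the core. The function $\rho$ is 1-Lipschitz. Hence a move from outside the core multiplies $\rho$ by at most $1+|x'-x|/(kR(t))$. The first move ends with $\rho$ at most $kR(\tilde t_0)$ times the corresponding factor. It follows that
$$1<\left(\frac{\rho(x_m)}{kR(t_m)}\right)^{\theta d}\le\prod_{\text{moves}}\left(\frac{t'}{t}\right)^\theta\left(1+\frac{|x'-x|}{kR(t)}\right)^{\theta d}\le QW_m .$$
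For the last inequality, the second factor is at most $1+\varepsilon$ for a regular move, by Lemma 4.1. For a jump it is at most $Q^{N+1}$, which is at most $e^{\beta N}$ when $N\ge1$.

By Proposition 4.1, the expected number of steps from $u_0$ until the search returns to the core or stops is therefore at most $Q$. The whole search is a concatenation of such *excursions*, begun at distinct core vertices. The Mecke formula and (5.1) give
$$E[S_n]\le Q\log n .$$

If $n=\infty$, then almost surely every excursion is finite and the search never stops, so it visits infinitely many core vertices. Suppose that $|x_m|$ stayed bounded away from zero. Then so would $\rho(x_m)$ for $m\ge1$, because $|x_m|\le|x_1|<1$. But only finitely many core vertices have $\rho$ above a given positive number. This proves convergence to the origin in $G_\infty$.

### 5.2 The probability of success

Suppose that the excursion from $u_0$ stops at a vertex with $|x|\ge kR(n)$. Then there is an admissible fictitious point $u_m$. Its skeleton ends with a jump of size $N\ge1$, so $W_m\ge(n/\tilde t_0)^\theta e^\beta$. By Proposition 4.1, this has probability at most $Qe^{-\beta}(\tilde t_0/n)^\theta$. By (5.1), the search from the source stops outside $B(0,kR(n))$ with probability at most $Qe^{-\beta}$.

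Let $j$ be the level of $n$, and write $r_0=R^-(n)$. With probability at least $1-Qe^{-\beta^{3/2}}$, all cells of level $j$ meeting $B(0,kR(n))$ are good. On this event, a vertex $(x,t)$ in that ball is adjacent in $G_n$ to every vertex within distance $r_0$.

If $|x|\ge r_0$, take a point $(y,s)$ of $\Gamma(x,n,-x/|x|)$. In the notation of (3.2) it has $a>r_0/2$, so $|y|^2\le|x|^2-2a|x|+r_0^2<|x|^2$. Thus the search does not stop at $x$.

It remains to exclude vertices with $|x|<r_0$ for which $B(0,|x|)$ contains a vertex of $G_n$ but $B(0,|x|)\cap B(x,r_0)$ does not. Take $\lambda=2$ in case (F), and fix $\lambda\in(\sqrt2,\min(M,2))$ in case (H).

First let $|x|\le r_0/\lambda$. A point $y\in B(0,|x|)$ outside $B(x,r_0)$ satisfies $-y\cdot x\ge(\lambda^2/2-1)|x|^2$. Such points make up a fraction of the ball that is at most
$$f:=\big(1-(\lambda^2/2-1)^2\big)^{d/2}\le k^{-c}.$$
By the Mecke formula, with $V=nv_d|x|^d$, the expected number of vertices to be excluded in this range is at most $\int_0^\infty fVe^{-V/2}\,dV=4f$.

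Now let $r_0/\lambda<|x|<r_0$. The ball $B(0,|x|)$ contains a ball of radius $r_0/\lambda$ tangent to it at $x$. By the preceding estimate, at least half of that ball lies in $B(x,r_0)$. So the expected number in this range is at most
$$k\exp\{-(1-\delta)k\lambda^{-d}/2\}\le k\exp(-k^c).$$
Adding these bounds shows that the search succeeds with probability at least $1-k^{-c}$.

### 5.3 The lower bound on the number of steps

From now on, $c$ and $C$ may depend on both $d$ and $k$. For a point added at $(x,t)$ and any $\ell>0$,
$$P[(x,t)\text{ has an edge of length at least }\ell]\le C\exp(-ct\ell^d). \tag{5.2}$$
Indeed, the deciding cylinder of such an edge contains $B(y,\ell)\times(0,t)$ for some $y$ within distance $\ell$ of $x$. So one of a bounded number of fixed cylinders, each of volume $v_d(\ell/2)^dt$, has fewer than $k$ points.

Integrate (5.2) over $x$ and $t$. For $\Lambda\ge2$, the probability that some edge joins $B(0,r/\Lambda)$ to the complement of $B(0,r)$ is at most $C\Lambda^{-d}$. Fix $\Lambda$ so that this is at most $1/4$.

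The vertex nearest to the origin lies in $B(0,R(n))$ with probability $1-e^{-k}$. Hence each annulus $B(0,\Lambda^{-i})\setminus B(0,\Lambda^{-i-1})$ with $i\ge1$ and $\Lambda^{-i-1}\ge R(n)$ is visited with probability at least $1/2$. There are at least $c\log n$ such annuli, so $E[S_n]\ge c\log n$. This completes the proofs of Theorems 2.1 and 2.2(i). $\square$

## 6 Proof of Theorem 2.2(ii)

We are now in case (H) with $M<\sqrt2$. Put $p:=-\theta d=(1-M^2/2)d>0$. For the search in $G_\infty$ from $u_0$, let $Z(u_0)$ be the supremum of $W_m$ over admissible $m$. By Proposition 4.1,
$$P[Z(u_0)>z]\le C/z. \tag{6.1}$$

**Lemma 6.1.** *There is a constant $C_1\ge k$ with the following property. Suppose that $1/2\le|x_0|\le1$, $z\ge1$, $Z(u_0)\le z$ and $C_1R(t_0)z^{1/p}\le1/4$. Then, for all $m \geq 0$, the search in $G_\infty$ satisfies*
$$|x_m-x_0|+kR(t_m)\le C_1R(t_0)z^{1/p},\qquad t_m\le t_0\,e^{C_1(m+\log z)} .$$

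**Proof.** The hypotheses give $\tilde t_0=t_0$. The first inequality implies that $u_m$ is remote, so by induction it suffices to consider admissible $m$.

Let the $l$th move of the skeleton have size $N_l$ and end at a vertex with $R(t)=R_l$. The first $l$ moves form the skeleton of the path to that vertex. Hence
$$(R_l/R(t_0))^p\,(1+\varepsilon)^l\,e^{\beta(N_1+\dots+N_l)}\le z. \tag{6.2}$$
By both parts of (4.2), the $l$th move has length at most $Q^{N_l+1}R_l$. Since $Q^p\le e^\beta$, (6.2) bounds this by $CR(t_0)z^{1/p}(1+\varepsilon)^{-l/p}$. Summing over $l$, and using (6.2) for the last move, gives the first inequality.

Let $N^*$ be the sum of all the sizes. By (4.2), $t_m/t_0\le Q^{m+N^*}$. So (6.2) gives
$$e^{\beta N^*}\le zQ^{m+N^*}\le ze^{\beta(m+N^*)/2}.$$
Therefore $N^*\le m+\log z$, and the second inequality follows. $\square$

Apply the lemma to $u_*$ with $z=(4C_1R(t_*))^{-p}$; if $z<1$, the required bound is trivial. By (6.1), the search in $G_\infty$ leaves the closed ball of radius $1/4$ about $x_*$ with probability at most $Ct_*^{-p/d}$. This proves the first assertion of Theorem 2.2(ii).

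For the second assertion, put $L=\log n$ and $z=L^{3d+2}$. Each of the following events has probability tending to one.

1. Every edge at a vertex $(x,t)$ with $|x|\le1$ and $t\le n$ has length at most $LR(t)$. This follows from (5.2), since $ne^{-cL^d}\to0$.
2. No vertex $(x,t)\ne u_*$ with $t\le n$ has $|x-x_*|\le\min(R(t),1)/L$. The expected number of such vertices is at most $CL^{1-d}$.
3. Every vertex $u=(x,t)$ with $|x|\le1$, $n^{1/4}\le t\le n^{1/2}$ and $|x-x_*|\le L^3R(t)$ has $Z(u)\le z$. By (6.1), the expected number of exceptions is at most $CL^{3d+1}/z$.

Assume that all three hold, and that the search in $G_n$ leaves $B(x_*,1/2)$ at some step $m_0\le L^2$. For $Y\in[R(n^{1/2}),R(n^{1/3})]$, let $m(Y)$ be the first index with $R(t_m)\ge Y$.

We have $m(Y)\ge1$, because $t_*\ge n^{3/4}$. By event 1, all steps up to index $m(Y)$ have length at most $LY$. Since $L^3Y<1/2$, it follows that $m(Y)<m_0$, and that the vertex $(x,t)$ with index $m(Y)$ satisfies $|x-x_*|\le L^3Y$. By event 2, $R(t)\le L^4Y$. So, for large $n$, event 3 and Lemma 6.1 apply to this vertex.

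For the next $cL$ steps, the search in $G_\infty$ from this vertex therefore has all its times at most $n$, and so it coincides with the search in $G_n$. It also has $R(t_m)<L^BY$ throughout, for a constant $B$. Hence
$$m(L^BY)\ge m(Y)+cL$$
whenever $Y$ and $L^BY$ both lie in the stated range. That range accommodates at least $cL/\log L$ successive multiplications by $L^B$. Thus $m_0\ge cL^2/\log L$, as required. $\square$

## Appendix: technical lemma

**Proof of Lemma 3.2.** Consider a cell of level $j$. In the definition of a good cell, round $y$ to precision $k^{-3}2^{-j}$, round $e$ to precision $k^{-3}$, and round $s$ up or down to relative precision $k^{-3}$ within its range. Then move the spatial boundaries of each set outwards or inwards by a relative amount of order $k^{-2}$.

This produces at most $Q$ test sets inside the zone, such that:

- each cylinder of volume $(1-\delta)k$ in the definition lies in a test set of volume at most $(1-\delta/2)k$;
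- each cylinder of volume $(1+\delta)k$ contains a test set of volume at least $(1+\delta/2)k$;
- each cap contains a test set of at least half its volume.

All test sets have $4\beta^2\le|S|\le2k$. By (3.1), a bad cell has a test set whose count differs from $|S|$ by at least $2\beta|S|^{1/2}$. This proves (i).

For (ii), let $J=\lceil\log_2k\rceil+\kappa+6$. Keep $N'\ge N/J$ of the cells whose levels are congruent modulo $J$, listed in nondecreasing order of level. Choose a test set $S_i$ and a sign for each, and put
$$f_i=\pm\tfrac12\beta|S_i|^{-1/2}\mathbf 1_{S_i},\qquad F_i=f_1+\dots+f_i .$$
Then $|f_i|\le1/2$. By Markov's inequality and the Laplace functional of $\eta$, the probability that all the chosen deviations occur is at most
$$\exp\Big\{-N'\beta^2/2+\int\big(e^{F_{N'}}-1-F_{N'}\big)\Big\}.$$
The integrand is the sum over $i$ of
$$(e^{f_i}-1-f_i)+(e^{f_i}-1)(e^{F_{i-1}}-1).$$
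The first term has integral at most $\int f_i^2=\beta^2/4$.

For the second term, let the $i$th cell have level $j$. Unlinked cells of the same level have disjoint zones. So a point of $S_i$ can lie in $l$ of the earlier zones only if its time is less than $\tau_{j-lJ+\kappa}$. The second term therefore has integral at most
$$\sum_{l\ge1}e^l\,v_d(6\cdot2^{-j})^d\,\tau_{j-lJ+\kappa}=k\,6^d\,2^{\kappa d}\sum_{l\ge1}e^l2^{-lJd}\le1 .$$
Summing over the choices of test sets and signs gives the bound $(2Qe^{1-\beta^2/4})^{N'}$. Since $N'\ge N/J$, this is at most $\exp(-N\beta^{3/2})$ for large $k$. $\square$

## References

[1] N. Berger, B. Bollobás, C. Borgs, J. Chayes and O. Riordan, Degree distribution of the FKP network model. *Proc. ICALP*, 2003.

[2] K. Bringmann, R. Keusch, J. Lengler, Y. Maus and A. R. Molla, Greedy routing and the algorithmic small-world phenomenon. *Proc. PODC*, 2017.

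[3] P. Indyk and H. Xu, Worst-case performance of popular approximate nearest neighbor search implementations: guarantees and limitations. *Proc. NeurIPS*, 2023.

[4] D. R. Karger and M. Ruhl, Finding nearest neighbors in growth-restricted metrics. *Proc. STOC*, 2002.

[5] J. Kleinberg, The small-world phenomenon: an algorithmic perspective. *Proc. STOC*, 2000.

[6] G. Last and M. Penrose, *Lectures on the Poisson Process*. Cambridge University Press, 2017.

[7] L. Lichev and D. Mitsche, New results for the random nearest neighbor tree. *Probab. Theory Related Fields* 189 (2024).

[8] Yu. A. Malkov and A. Ponomarenko, Growing homophilic networks are natural navigable small worlds. *PLoS ONE* 11 (2016).

[9] Yu. Malkov, A. Ponomarenko, A. Logvinov and V. Krylov, Approximate nearest neighbor algorithm based on navigable small world graphs. *Information Systems* 45 (2014).

[10] Yu. A. Malkov and D. A. Yashunin, Efficient and robust approximate nearest neighbor search using hierarchical navigable small world graphs. *IEEE Trans. Pattern Anal. Mach. Intell.* 42 (2020).

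[11] C. Martel and V. Nguyen, Analyzing Kleinberg's (and other) small-world models. *Proc. PODC*, 2004.

[12] J. Ozik, B. R. Hunt and E. Ott, Growing networks with geographical attachment preference: emergence of small worlds. *Phys. Rev. E* 69 (2004).

[13] M. D. Penrose, Multivariate spatial central limit theorems with applications to percolation and spatial graphs. *Ann. Probab.* 33 (2005).

[14] M. D. Penrose and A. R. Wade, Limit theory for the random on-line nearest-neighbor graph. *Random Structures Algorithms* 32 (2008), 125–156.

[15] L. Prokhorenkova and A. Shekhovtsov, Graph-based nearest neighbor search: from practice to theory. *Proc. ICML*, 2020.

[16] T. Trauthwein, Quantitative CLTs on the Poisson space via Skorohod estimates and $p$-Poincaré inequalities. arXiv:2212.03782.

[17] A. R. Wade, Asymptotic theory for the multidimensional random on-line nearest-neighbour graph. *Stochastic Process. Appl.* 119 (2009).
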